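\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathbbol}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\suma}{\mathbf{a}}
\newcommand{\bPsi}{{\mathbb{\Psi}}}
\newcommand{\bPi}{{\mathbb{\Pi}}}
\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Coeff}[1]{\mathop{\mathrm{Coeff}}\nolimits_{[#1]}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\DR}{DR}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
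\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Classification of integrable observables]{Classification of integrable observables for cohomological field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blot, Lewa\'nski and Shadrin defined two types of integrable observables on the moduli spaces of curves and gave three examples. We determine all integrable observables in cohomology, and all those of type $1$ in the Chow ring. Type $1$ implies type $2$, and the observables of type $1$ form an explicit infinite-dimensional affine space. Conversely, every observable of type $2$ satisfies the relations of type $1$ in cohomology, up to a factor $c^g$ in genus $g$.

Hence, for any partial CohFT or F-CohFT, every integrable observable produces the double ramification hierarchy, up to an explicit Miura transformation and a rescaling (possibly by zero) of the dispersion parameter.
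\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Preface: history and context}

\subsection{Two hierarchies}
A cohomological field theory (CohFT) gives rise to the Dubrovin--Zhang hierarchy~\cite{DZ}, built from $\psi$-classes, and to Buryak's double ramification (DR) hierarchy~\cite{Bur}. Their equivalence was translated into tautological relations in~\cite{BDGR,BGR,BS}, and these relations were proved in~\cite{BLS-DRDZ,BSS}. The result also covers partial CohFTs (P-CohFTs) and F-CohFTs.

\subsection{Integrable observables}
Blot, Lewa\'nski and Shadrin~\cite{BLS} turned these relations into axioms for classes that can replace the $\psi$-classes. The axioms come in two versions, with different consequences~\cite[Thms.~1 and~2]{BLS}. An observable of type $1$ gives a hierarchy that is Miura equivalent to the DR hierarchy. An observable of type $2$ gives a hierarchy with explicit fluxes, but no link to the DR hierarchy is obtained~\cite[Rem.~3.7]{BLS}. The Hamiltonian structure is constructed through this link, hence for type $1$ only~\cite[Prop.~3.3]{BLS}. Of the three examples in \emph{op.~cit.}, $\bPsi$ and $\bPi$ are shown to be of both types and $\bA$ to be of type $1$.

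\subsection{Classification problems}
The closest classification problem in the literature is the Hodge universality conjecture~\cite{DLYZ} on scalar tau-symmetric Hamiltonian hierarchies. It was connected to DR hierarchies by Buryak and Rossi~\cite{BR}, and a proof at nonzero dispersion was given by Hern\'andez Iglesias~\cite{HI}. Our problem is independent of that one. We classify universal constructions, given by classes on $\oM_{g,n}$ and valid for all theories at once. We assume neither a Hamiltonian structure nor a nonzero dispersion.

\section{Introduction}

\subsection{Definition of integrable observables}
Let $\sR^\bullet(\oM_{g,n})$ denote either the tautological Chow ring $R^\bullet(\oM_{g,n})$ or its image $RH^{2\bullet}(\oM_{g,n})$ in cohomology, over $\Q$. Statements about $\sR$ hold for both choices. We write $a_I=\sum_{i\in I}a_i$ and $\suma=a_1+\dots+a_n$. The map $\pi$ forgets the last marked point, and $\pi_q$ forgets the point $q$.

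\begin{definition}\label{def:adm}
A family of $\mathfrak S_n$-equivariant classes $O_{g,n}\in\sR^\bullet(\oM_{g,n})[a_1,\dots,a_n]$, where $n\geq1$ and $2g-2+n>0$, is \emph{admissible} if
\begin{enumerate}
\item $\pi_*O_{g,n+1}(a,b)=(\suma+(2g-2+n)b)\,O_{g,n}(a)+O(b^2)$;
\item $O_{0,n}=\bPsi_{0,n}$, where $\bPsi_{g,n}\coloneqq\prod_{i=1}^n(1-a_i\psi_i)^{-1}$;
\item the coefficients of the monomials of degree $d$ lie in $\sR^d$.
\end{enumerate}
\end{definition}

These are the first three axioms of~\cite[Def.~1.4]{BLS}, where equivariance is implicit. The fourth axiom involves the following classes.

Let $T$ be a stable rooted tree of genus $g$ with $n$ regular legs and $m$ frozen legs, the latter attached to the root $v_r$. For an edge $e$, let $a(e)$ be the sum of the $a_i$ over the legs that $e$ separates from the root. For a vertex $v$, let $O(v)$ be the class $O$ on the moduli space of $v$, with the following arguments: $a_i$ at the $i$-th regular leg, $b_j$ at the $j$-th frozen leg, $a(e)$ at an edge $e$ leading away from the root, and $0$ at the edge leading to the root. A level function is a surjection $\ell\colon V(T)\to\{0,\dots,\ell(T)\}$ that strictly increases away from the root. Put
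\begin{equation}\label{eq:B}
{}^O\!B^m_{g,n}\coloneqq\sum_{T,\ell,d}(-1)^{\ell(T)}\Big(\prod_e a(e)\Big)(\gl_T)_*\bigotimes_v O(v)_{\deg_a=d(v)}.
\end{equation}
Here $\deg_a$ is the degree in the $a_i$ alone, and $d\colon V(T)\to\mathbb Z_{\geq0}$ is subject to
\[
\sum_{\ell(v)\leq i}\big(d(v)+1-2g(v)\big)-1\leq m-2\qquad\text{for all } 0\leq i<\ell(T).
\]

Let $\bA^1_{g,n}\coloneqq\lambda_g\,s_*\big((1-t^*\psi_0)^{-1}[\oM_g^\sim(\mathbb P^1,a_1,\dots,a_n,-\suma)]^{\mathrm{vir}}\big)$, where $s$ and $t$ are the source and target maps of the space of rubber maps. Let $\bA_{g,n}\coloneqq\suma^{-1}\pi_*\bA^1_{g,n}$ and $\bA^1_{g,0}\coloneqq0$. For $c\in\Q$, with the convention $0^0=1$, consider the \emph{leveled rooted tree relations}
\begin{align*}
\text{LRT-}m\colon&\quad \deg_a{}^O\!B^m_{g,n}\leq2g-2+m\qquad(m\geq2),\\
\text{LRT-}1_c\colon&\quad \deg_a\big({}^O\!B^1_{g,n}|_{b_1=0}-c^g\bA^1_{g,n}\big)\leq2g-1,\\
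\text{LRT-}0_c\colon&\quad \deg_a\big({}^O\!B^0_{g,n}-c^g\bA_{g,n}\big)\leq2g-2.
\end{align*}
An admissible family is an \emph{integrable observable of type $1$} if it satisfies LRT-$1_c$ with $c=1$. It is \emph{of type $2$} if it satisfies LRT-$2$.

We use two known facts about these classes, both valid in the Chow ring.
\begin{itemize}
\item $\bA^1_{g,n}$ and $\bA_{g,n}$ are polynomials, and all terms of $\bA^1_{g,n}$ have degree at least $2g$; see~\cite{BGR} and~\cite[Sec.~4.2]{BLS}.
\item $\bPsi$ is of type $1$ and of type $2$; see~\cite{BLS-DRDZ,BSS} and~\cite[Thm.~3]{BLS}.
\end{itemize}

\subsection{The classification}
Let $\mathcal G(\sR)$ be the vector space of all equivariant families
\[
G_{g,n}\in\sR^{2g-2}(\oM_{g,n})[a_1,\dots,a_n],\qquad g,n\geq1,
\]
such that $G_{g,n}$ is homogeneous of degree $2g-2$ and $\pi_*G_{g,n+1}(a,0)=0$. It is infinite-dimensional in every genus $g\geq1$ (Sec.~\ref{sec:examples}). Put
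\[
\widehat G_{g,n}\coloneqq\sum_{k=0}^{2g-2}\frac1{k!}\,(\pi_*)^k\Coeff{a_{n+1}\cdots a_{n+k}}G_{g,n+k},\qquad \widehat G_{0,n}\coloneqq 0,
\]
and for $c\in\Q$ define
\begin{equation}\label{eq:OcG}
O^{c,G}_{g,n}\coloneqq c^g\,\bPsi_{g,n}+\sum_T\Big(\prod_ea(e)\Big)(\gl_T)_*\Big(\widehat G(v_r)\otimes\bigotimes_{v\neq v_r}c^{g(v)}\bPsi(v)\Big).
\end{equation}
The sum is over the stable rooted trees of genus $g$ with $n$ regular and no frozen legs in which every edge meets the root. The one-vertex tree is included.

\begin{theorem}\label{thm:one}
The following holds in the Chow ring and in cohomology.

(1) The admissible families satisfying LRT-$1_c$ are exactly the families $O^{c,G}$ with $G\in\mathcal G(\sR)$. The pair $(c,G)$ is determined by $O^{c,G}$.

(2) For an admissible family, LRT-$1_c$ implies LRT-$0_c$ and LRT-$2$, and LRT-$2$ implies LRT-$m$ for all $m\geq2$.

In particular, every integrable observable of type $1$ is also of type $2$.
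\end{theorem}

For $O=\bPsi$, the reduction of LRT-$m$ to LRT-$2$ is due to Liu and Wang~\cite{LW}. The general case was anticipated in~\cite[Rem.~2.3]{BLS}.

By Theorem~\ref{thm:one}, the family $O^{c,G}$ with $c\neq1$ is of type $2$ and not of type $1$. Our main result says that in cohomology there are no other such examples.

\begin{theorem}\label{thm:two}
Let $O$ be an integrable observable of type $2$, and put
\[
c\coloneqq24\int_{\oM_{1,1}}\Coeff{a_1}O_{1,1}.
\]
Then $O$ satisfies LRT-$1_c$ in cohomology. Hence $(c,G)\mapsto O^{c,G}$ is a bijection from $\Q\times\mathcal G(RH)$ onto the set of all integrable observables with values in $RH^\bullet$.
\end{theorem}

\begin{remark}\label{rem:chow}
The proof uses LRT-$2$ only at $b_2=0$, which is the weaker axiom of~\cite[Rem.~1.10]{BLS}. It passes to cohomology only in Lemma~\ref{lem:HR}. So for a Chow-valued $O$ the relation LRT-$1_c$ holds in the Chow ring up to genus $g_0$, provided the cycle class map is injective on $R^g(\oM_{g,1})$ for $2\leq g\leq g_0$. This is known for $g_0=6$~\cite{CL}. We do not prove the Chow version of Theorem~\ref{thm:two} in all genera. It is not needed for integrable systems, since P-CohFTs and F-CohFTs take values in cohomology.
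\end{remark}

\subsection{The associated integrable systems}
We follow the conventions of~\cite{BLS} for P-CohFTs $\{\mathfrak{pc}_{g,n}\}$ and F-CohFTs with unit $e_1$. For a family $\Phi$ of polynomial classes on the spaces $\oM_{g,n}$, put
\[
\langle\Phi\rangle(t)\coloneqq\sum_{g,n}\frac{\epsilon^{2g}}{n!}\sum_{d_1,\dots,d_n}\int_{\oM_{g,n}}\Coeff{a_1^{d_1}\cdots a_n^{d_n}}\Phi_{g,n}\cdot\mathfrak{pc}_{g,n}\Big(\bigotimes_ie_{\alpha_i}\Big)\prod_it^{\alpha_i,d_i}.
\]
For an F-CohFT and classes on the spaces $\oM_{g,n+1}$, define $\langle\Phi\rangle^\alpha$ in the same way, with the last point as the output. The \emph{$O$-hierarchy} is the integrable system with the vector potential $\langle O_{g,n+1}(a,0)\rangle^\alpha$ and, for a P-CohFT, the tau function $\exp(\epsilon^{-2}\langle O\rangle)$. Its dependent variables are denoted by $w^\alpha$. Define the differential polynomials
\[
\mathcal R^\alpha\coloneqq\big\langle({}^O\!B^1_{g,n}|_{b_1=0})_{\deg_a=2g-1}\big\rangle^\alpha(w),\qquad
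\mathcal R\coloneqq\big\langle({}^O\!B^0_{g,n})_{\deg_a=2g-2}\big\rangle(w).
\]
The next theorem removes all assumptions on the type from~\cite[Thms.~1 and~2]{BLS}.

\begin{theorem}\label{thm:three}
Let $O$ be an integrable observable of either type, and write $O=O^{c,G}$ in cohomology.

(1) The explicit formulas of~\cite[Props.~3.2(3) and~3.3(3)]{BLS}, which express the fluxes and the Hamiltonian densities through ${}^O\!B^2_{g,n}$, hold for the $O$-hierarchy.

(2) For any F-CohFT, the Miura transformation $u^\alpha=w^\alpha-\partial_x\mathcal R^\alpha$ takes the $O$-hierarchy to the DR hierarchy with $\epsilon^2$ replaced by $c\epsilon^2$.

(3) For any P-CohFT, the $O$-hierarchy is Hamiltonian and tau-symmetric. The normal Miura transformation $u^\alpha_{\mathrm{norm}}=w^\alpha-\eta^{\alpha\mu}\partial_x\partial_{t^{\mu,0}}\mathcal R$ takes it to the DR hierarchy in normal coordinates, with $\epsilon^2$ replaced by $c\epsilon^2$.

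(4) For any P-CohFT, the $O$-hierarchy is obtained from the Dubrovin--Zhang hierarchy, with $\epsilon^2$ replaced by $c\epsilon^2$, by the normal Miura transformation generated by $\langle G\rangle$.
\end{theorem}

\subsection{Organization of the paper}
In Sec.~\ref{sec:subst} we express the leveled rooted tree relations through a group of substitutions and prove Theorem~\ref{thm:one}. In Sec.~\ref{sec:systems} we derive Theorem~\ref{thm:three} from the other two theorems. Theorem~\ref{thm:two} is proved in Sec.~\ref{sec:rigid}. There we show that the first failure of LRT-$1_c$ satisfies a linear relation, that it is governed by a single class on $\oM_{g,1}$, and that this class vanishes by Hodge theory. The solution of the linear relation is deferred to Sec.~\ref{sec:linear}. Examples are given in Sec.~\ref{sec:examples}.

\section{Leveled rooted tree relations and substitutions}\label{sec:subst}

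The classes~\eqref{eq:B} encode the subtraction of a differential polynomial from a potential; see~\cite[Sec.~7.3]{BDGR} and~\cite[Sec.~4]{BS}. We carry out this procedure on the classes themselves, without a CohFT.

\subsection{Series and substitutions}
A \emph{series with $m$ frozen legs} is a family
\[
\Phi_{g,n}\in\sR^\bullet(\oM_{g,n+m})[a_1,\dots,a_n,b_1,\dots,b_m],\qquad n+m\geq1,\quad 2g-2+n+m>0,
\]
equivariant in the $n\geq0$ regular legs. We may therefore label the regular legs by any finite set. The \emph{weight} of a term of $\Phi_{g,n}$ is $\deg_a-2g$. An inequality such as $\wt\Phi\leq k$ refers to all terms. We also use $g$, $n$, $\suma$, $\deg_a$ and $\wt$ as operators that multiply each term by the corresponding quantity.

A \emph{substitution} is a sum $W=\id+W'$, where $W'$ is a series with one frozen leg $\star$, independent of $b_1$, with $W'_{g,0}=0$. The symbol $\id$ is a formal term $W_{0,1}$; gluing it to a leg changes nothing. Define
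\[
(\Phi\circ W)_{g,n}\coloneqq\sum_{\{I_1,\dots,I_k\}}\ \sum_{g_0+\dots+g_k=g}\gl_*\Big(\Phi_{g_0,k}(a_{I_1},\dots,a_{I_k};b)\otimes\bigotimes_{j=1}^kW_{g_j,I_j}\Big).
\]
The first sum is over the set partitions of $\{1,\dots,n\}$, and the $j$-th regular leg of $\Phi$ is glued to the leg $\star$ of $W_{g_j,I_j}$.

This operation is associative and linear in $\Phi$, and it commutes with multiplication of $\Phi$ by $\suma$. Weights add under it. The component $(\Phi\circ W-\Phi)_{g,n}$ involves only the $\Phi_{g',n'}$ with $2g'+n'<2g+n$. Hence substitutions form a group, and those of weight $\leq0$ form a subgroup.

The operator $(\partial\Phi)_{g,n}\coloneqq\Phi_{g,n+1}(a,b)$ freezes one regular leg. To an admissible $O$ we attach
\[
X\coloneqq\partial O|_{b=0},\qquad W\coloneqq\id+\suma X.
\]

\begin{lemma}\label{lem:dec}
For any integer $k$, every series has a unique decomposition $\Phi=\Phi^++\Phi^-\circ W$ with $\wt\Phi^+>k\geq\wt\Phi^-$. For $\Phi=\partial^mO$ and $k=m-2$ we have $\Phi^++\Phi^-={}^O\!B^m$.
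\end{lemma}

\begin{proof}
Let $\nu\Phi\coloneqq\Phi\circ W-\Phi$, and let $\mathrm{pr}$ be the projection to weights $\leq k$. With $B=\Phi^++\Phi^-$, the decomposition reads $\Phi=(1+\nu\,\mathrm{pr})B$. Its only solution is $B=\sum_{l\geq0}(-\nu\,\mathrm{pr})^l\Phi$, and this sum is finite for each $(g,n)$.

The operator $\nu$ attaches a nonempty new level of vertices, with the factors $a(e)$. The operator $\mathrm{pr}$ imposes the inequality on $d$ for the levels built so far. This reproduces~\eqref{eq:B}, because a tree with no regular legs beyond some edge $e$ has $a(e)=0$.
\end{proof}

Thus LRT-$m$, for $m\geq2$, says that $\wt(\partial^mO\circ W^{-1})\leq m-2$. Write
\begin{equation}\label{eq:ZP}
X=Z+P\circ W,\qquad\wt Z\geq0,\quad\wt P\leq-1.
\end{equation}
Then LRT-$1_c$ says that $Z=c^g\bA^1$. Note also that
\begin{equation}\label{eq:U}
U\coloneqq\id+\suma Z=(\id-\suma P)\circ W,\qquad\wt(\id-\suma P)\leq0.
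\end{equation}

\subsection{The chain rule and the push-forward}
In the next two lemmas $X$ is any series with one frozen leg that is independent of $b_1$, and $W=\id+\suma X$.

\begin{lemma}\label{lem:chain}
Let $Q\coloneqq\partial X\circ W^{-1}$. Then $\partial(\Phi\circ W)=(\nabla\Phi)\circ W$, where
\[
\nabla\Phi\coloneqq\partial\Phi+\sum_{\substack{I\sqcup J=\{1,\dots,n\}\\ g_1+g_2=g}}(a_I+b)\,\gl_*\Big(\Phi_{g_1}\big((a_j)_{j\in J},a_I+b\big)\otimes Q_{g_2}\big((a_i)_{i\in I};b\big)\Big).
\]
If $\wt Q\leq0$, then $\nabla$ raises weights by at most $1$.
\end{lemma}

\begin{proof}
In $\Phi\circ W$, the leg being frozen lies either on the vertex carrying $\Phi$ or on another vertex. The first case gives $\partial\Phi\circ W$. In the second case that vertex carries $(a_I+b)\,\partial X=(a_I+b)\,Q\circ W$.
\end{proof}

Define commuting operators $S_k$ by $(S_k\Phi)_{g,n}\coloneqq\pi_{r*}\Coeff{a_r^k}\Phi_{g,n+1}$, where $r$ is the last regular leg. Axiom (1) says that $S_0O=\suma O$ and $S_1O=(2g-2+n)O$. Hence the series $X$ of an admissible family satisfies
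\begin{equation}\label{eq:sd}
X_{0,2}=1,\qquad S_0X=\suma X,\qquad S_1X=(2g-1+n)X.
\end{equation}

\begin{lemma}\label{lem:push}
Assume~\eqref{eq:sd}. If $\Phi$ has no terms of genus $0$, or has at least two frozen legs, then
\[
(S_0-\suma)(\Phi\circ W)=(S_0\Phi)\circ W,\qquad(S_1-2g-n)(\Phi\circ W)=\big((S_1+\wt)\Phi\big)\circ W.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:sd}, for $I\neq\emptyset$ we have
\[
\pi_{r*}W_{h,I\cup r}=\big(a_I+(2h+|I|)a_r\big)W_{h,I}+O(a_r^2).
\]
This includes the case $(h,|I|)=(0,1)$, where the vertex is contracted. Also $\pi_{r*}W_{h,\{r\}}=O(a_r^2)$ for $h\geq1$.

Now forget $r$ in $\Phi\circ W$. By assumption, the vertex carrying $\Phi$ stays stable. The terms with $r$ on this vertex give $(S_0\Phi+a_rS_1\Phi)\circ W+O(a_r^2)$. The terms with $r$ in the $j$-th block give the terms of $\Phi\circ W$ multiplied by $a_{I_j}+(2g_j+|I_j|)a_r$, with the $j$-th argument of $\Phi$ shifted by $a_r$. After summation over $j$, the coefficient of $a_r^0$ is multiplication by $\suma$. The coefficient of $a_r^1$ is multiplication by $2(g-g_0)+n$ plus the degree of the term of $\Phi_{g_0}$.
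\end{proof}

\begin{corollary}\label{cor:Z}
Let $O$ be admissible. Then $Z$ satisfies~\eqref{eq:sd}, and $P$ is $e^{S_1}$ applied to its part of weight $-1$. Likewise, the part of ${}^O\!B^0$ of weight $\leq-2$ is $e^{S_1}$ applied to its part of weight $-2$.
\end{corollary}

\begin{proof}
The series $P$ has no terms of genus $0$. From~\eqref{eq:ZP} and Lemma~\ref{lem:push} we get
\[
0=(S_0-\suma)Z+(S_0P)\circ W,\qquad0=(S_1-2g-n+1)Z+\big((S_1+\wt+1)P\big)\circ W.
\]
These are decompositions of $0$ as in Lemma~\ref{lem:dec}, with $k=-1$ and $k=-2$. So all four summands vanish. If $P^{[j]}$ is the part of weight $-1-j$, the last vanishing reads $S_1P^{[j-1]}=jP^{[j]}$, that is, $P=e^{S_1}P^{[0]}$. For ${}^O\!B^0$, apply $S_1-2g-n+2$ to the decomposition of $O$ in the same way.
\end{proof}

For $O=\bPsi$, a push-forward identity of this kind is proved in~\cite[Sec.~4]{BCMS} by a direct analysis of trees.

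\subsection{Proof of Theorem~\ref{thm:one}}
Multiplication by $c^g$ respects all the operations above. Hence $\bPsi^c\coloneqq c^g\bPsi$ is admissible and satisfies LRT-$1_c$ and LRT-$2$. We mark the series attached to $\bPsi^c$ by a superscript $c$. Formula~\eqref{eq:OcG} reads $O^{c,G}=\bPsi^c+(e^{S_1}G)\circ W^c$.

\emph{Step 1: LRT-$2$ implies LRT-$m$.} Let $\partial^2O=B\circ W$ with $\wt B\leq0$. Lemma~\ref{lem:chain} applies with $Q=B|_{b_2=0}$. It gives $\partial^mO=(\nabla^{m-2}B)\circ W$, and $\wt\nabla^{m-2}B\leq m-2$.

\emph{Step 2: LRT-$1_c$ implies LRT-$0_c$ and}
\begin{equation}\label{eq:H}
O=\bPsi^c+H\circ W^c\quad\text{for a series $H$ with}\quad\wt H\leq-2.
\end{equation}
Forget the leg $\star$ in $X=c^g\bA^1+P\circ W$. Since $P$ has no terms of genus $0$, we get $\suma O=\suma c^g\bA+(\pi_{\star*}P)\circ W$. So $H'\coloneqq(O-c^g\bA)\circ W^{-1}$ satisfies $\suma H'=\pi_{\star*}P$, and $\wt H'\leq-2$. As $\wt\bA\geq-1$, this is LRT-$0_c$ by Lemma~\ref{lem:dec}.

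In the same way $\bPsi^c=c^g\bA+H''\circ W^c$ with $\wt H''\leq-2$. Since $U=U^c$, Eq.~\eqref{eq:U} gives $W=M\circ W^c$ with $\wt M\leq0$. Thus~\eqref{eq:H} holds with $H=H'\circ M-H''$.

\emph{Step 3: a family~\eqref{eq:H} is admissible if and only if $H=e^{S_1}G$ with $G\in\mathcal G(\sR)$.} Axiom (2) is automatic. Axiom (3) holds for $O$ if and only if it holds for $H$, because each edge adds $1$ both to $\deg_a$ and to the codimension. By Lemma~\ref{lem:push}, axiom (1) is equivalent to $S_0H=0$ and $(S_1+\wt+2)H=0$. The second equation says that $H=e^{S_1}G$, where $G$ is the part of $H$ of weight $-2$. The first one then says that $S_0G=0$.

\emph{Step 4: an admissible family~\eqref{eq:H} satisfies LRT-$1_c$ and LRT-$2$.} Let $\nabla$ be the operator of Lemma~\ref{lem:chain} for $X^c$. Then $X=X^c+K\circ W^c$, where $K=\nabla H|_{b=0}$ has weight $\leq-1$. Hence $W=M\circ W^c$, where $M=\id+\suma K$ has weight $\leq0$. Therefore
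\[
X=c^g\bA^1+\big((P^c+K)\circ M^{-1}\big)\circ W,\qquad
\partial^2O=\big(({}^{\bPsi^c}\!B^2+\nabla^2H)\circ M^{-1}\big)\circ W.
\]
The series composed with $W$ here have weights $\leq-1$ and $\leq0$, as required.

Finally, $O^{c,G}_{1,1}=c(1+a_1\psi_1)+G_{1,1}$ determines $c$, and then~\eqref{eq:H} determines $H$ and $G$. \qed

\section{From the classification to integrable systems}\label{sec:systems}

In this section we assume Theorem~\ref{thm:two} and prove Theorem~\ref{thm:three}. The formulas in part (1) are proved in~\cite{BLS} for type $2$, and by Theorem~\ref{thm:one} every integrable observable is of type $2$.

The topological solution of the $O$-hierarchy has the jets $w^{\alpha,d}_{\mathrm{top}}=\partial_{t^{1,0}}^{d+1}\langle X\rangle^\alpha$. By~\eqref{eq:sd} and the flat unit axiom,
\[
w^{\alpha,d}_{\mathrm{top}}=\delta^\alpha_1\delta^d_1+t^{\alpha,d}+\langle\suma^{d+1}X\rangle^\alpha.
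\]
By the factorization axiom, $\langle\Phi\circ W\rangle$ is therefore obtained from $\langle\Phi\rangle$ by the substitution $t^{\alpha,d}\mapsto w^{\alpha,d}_{\mathrm{top}}-\delta^\alpha_1\delta^d_1$. In positive genus $S_1$ corresponds to $\partial_{t^{1,1}}$, up to constant terms. So for $\Phi$ of a fixed negative weight
\begin{equation}\label{eq:eval}
\big\langle(e^{S_1}\Phi)\circ W\big\rangle=\langle\Phi\rangle(w_{\mathrm{top}})+\mathrm{const},
\end{equation}
and the same holds for $\langle\,\cdot\,\rangle^\alpha$.

The relations LRT-$1_c$ and LRT-$0_c$ hold in cohomology by Theorems~\ref{thm:one} and~\ref{thm:two}. Together with Corollary~\ref{cor:Z} and~\eqref{eq:eval} they give, up to constants,
\[
\langle c^g\bA^1\rangle^\alpha=\langle X\rangle^\alpha-\mathcal R^\alpha(w_{\mathrm{top}}),\qquad
\langle c^g\bA\rangle=\langle O\rangle-\mathcal R(w_{\mathrm{top}}).
\]
The left-hand sides are the vector potential and the potential of the DR hierarchy, with $\epsilon^2$ replaced by $c\epsilon^2$~\cite[Secs.~3.2 and~3.3]{BLS}. Apply $\partial_{t^{1,0}}$ to the first identity and $\eta^{\alpha\mu}\partial_{t^{1,0}}\partial_{t^{\mu,0}}$ to the second. This shows that the transformations in parts (2) and (3) take $w_{\mathrm{top}}$ to a solution of the rescaled DR hierarchy. A differential polynomial that vanishes on $w_{\mathrm{top}}$ is zero~\cite[Rem.~3.5]{BLS}. Hence the transformations identify the hierarchies, and the second one transports the Hamiltonian structure and the tau structure.

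Part (4) follows in the same way from $\langle O\rangle=\langle\bPsi^c\rangle+\langle G\rangle(w^c_{\mathrm{top}})+\mathrm{const}$, which is~\eqref{eq:eval} for $W^c$. \qed

\section{Proof of the classification in type 2}\label{sec:rigid}

\subsection{A splitting relation}
Let $O$ be of type $2$, with $Z$, $P$, $U$ as in~\eqref{eq:ZP} and~\eqref{eq:U}. Put $Q\coloneqq\partial Z\circ U^{-1}$. We denote the frozen legs of $Q$ by $p$ and $\star$, and write $a_p$ for the variable $b$ of the leg $p$. For a finite set $N\ni p$ put $N^+\coloneqq N\sqcup\{\star\}$ and
\[
Y^p_{g,N}\coloneqq(1-a_p\psi_p)\,Q_{g,N\setminus p}\in\sR^\bullet(\oM_{g,N^+})[a_i:i\in N].
\]
For $Q$ and $Y^p$ the degree $\deg_a$ does not count $a_p$, while the \emph{total degree} does.

\begin{lemma}\label{lem:Y}
The classes $Y^p$ have the following properties.
\begin{enumerate}
\item $\deg_aY^p_g\leq2g$, and $Y^p_0=1$.
\item $Y^p_g$ has no terms of total degree less than $2g$. Its part of total degree $2g$ equals that of $Z_g$.
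\item $(2g-\deg_a)Y^p_{g,N}=\pi_{r*}\Coeff{a_r}\big((1+a_p\delta_{pr})Y^p_{g,N\cup r}\big)$, where $\delta_{pr}$ is the divisor on which $p$ and $r$ collide.
\item For distinct $p,q\in N$, the following class is symmetric in $p$ and $q$:
\[
(1-a_q\psi_q)Y^p_{g,N}+\sum_{\substack{q\in I\subset N\setminus p\\ g_1+g_2=g}}a_I\,\gl_*\Big(Y^p_{g_1}\big((a_j)_{j\in N\setminus I},a_I\big)\otimes Y^q_{g_2,I}\Big).
\]
\item The classes $Y^p_h$ with $h\leq g$ and the classes $Z_h$ with $h\leq g$ determine each other.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By LRT-$2$ we have $\partial X=\Omega\circ W$ with $\wt\Omega\leq0$. By Lemma~\ref{lem:chain}, $\partial Z=(\Omega-\nabla P)\circ W$. So $Q=(\Omega-\nabla P)\circ(\id-\suma P)^{-1}$ has weight $\leq0$. In genus $0$ it thus depends on $a_p$ only. Setting the other variables to zero in $\partial Z=Q\circ U$ gives $Q_0=(1-a_p\psi_p)^{-1}$.

(2) All terms of $\partial Z$ have total degree at least $2g$, and $\wt(U^{-1}-\id)\geq1$.

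(3) Corollary~\ref{cor:Z} gives $(S_1-2g-n)\partial Z=0$. By Lemma~\ref{lem:push} for $U$ we get $(S_1+\wt)Q=0$. Now use $(1-a_p\psi_p)^{-1}=(1+a_p\delta_{pr})\,\pi_r^*(1-a_p\psi_p)^{-1}$.

(4) By Lemma~\ref{lem:chain} for $U$ we have $\nabla Q=\partial^2Z\circ U^{-1}$. This is symmetric in the two legs $p,q$ frozen by $\partial^2$. Multiply it by $(1-a_p\psi_p)(1-a_q\psi_q)$.

(5) We have $Z_{h,0}=0$, and $\partial Z=Q\circ U$ expresses $Z_{h,n+1}$ through $Q$ and the $Z_{h',n'}$ with $h'\leq h$ and $n'\leq n$. The other direction is the definition of $Q$.
\end{proof}

Property (4) has the shape of the formula of~\cite{BSSZ} for a $\psi$-class times a DR cycle, multiplied by $\lambda_g$. In effect we prove a converse to that formula.

\subsection{Linearization}
Fix $g\geq1$ and put $a_\star\coloneqq-\sum_{i\in N}a_i$. From now on $K$ always denotes a subset of $N^+$ with at least two elements. Let $N^+/K$ be the set in which $K$ is collapsed to one point $\bullet$. Let
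\[
\xi_K\colon\oM_{0,K\cup\bullet'}\times\oM_{g,N^+/K}\to\oM_{g,N^+}
\]
be the gluing map, and let $\delta_K\coloneqq\xi_{K*}1$. For a family $E$ of classes we write $E_{/K}\coloneqq1\otimes E$. Here $\bullet$ carries the variable $a_K$, and it plays the role of $\star$ if $\star\in K$. We shall often use that, for $q\in K$,
\begin{equation}\label{eq:tail}
\pi_{q*}\xi_{K*}(1\otimes\beta)=\begin{cases}\beta,&|K|=2,\\0,&|K|\geq3.\end{cases}
\end{equation}
For $p\in N^+$ define
\[
L_pE\coloneqq-a_p\psi_pE+\sum_{K\ni p}a_K\,\xi_{K*}E_{/K}.
\]

\begin{definition}
A \emph{linear solution of genus $g$} is an equivariant family of homogeneous polynomials $D_N\in\sR^{2g}(\oM_{g,N^+})[a_i:i\in N]$ of degree $2g$ such that
\[
S_0D=S_1D=0,\qquad L_pD=L_qD\quad\text{for all }p,q\in N.
\]
In particular, $D_\emptyset=0$.
\end{definition}

\begin{proposition}\label{prop:lin}
Let $O$ and $O'$ be of type $2$, with $Z_h=Z'_h$ for $h<g$. Let $D$ be the part of degree $2g$ of $Z_g-Z'_g$. Then $D$ is a linear solution. If $D=0$, then $Z_g=Z'_g$.
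\end{proposition}

We need an analogue for classes of the fact that a symmetry of the Hopf equation is determined by its dispersionless limit~\cite{LZ}. Consider equivariant polynomial classes $E$ on $\oM_{g,n+2}$, with $n$ regular legs, the leg $\star$, and one more leg $p$ with $a_p=0$. Define a class with $n+1$ regular legs by
\[
TE\coloneqq\sum_{|K|=2,\ p\notin K}a_K\,\xi_{K*}E_{/K}.
\]

\begin{lemma}\label{lem:T}
If $E$ is homogeneous of degree $d\geq1$ and $TE=0$, then $E=0$.
\end{lemma}

\begin{proof}
Let $r$ be the last regular leg of $TE$. The terms with $r\in K$ contribute
\[
\sum_{j=1}^n(a_j+a_r)E|_{a_j\to a_j+a_r}-(a_1+\dots+a_n)E=(n+d)\,a_rE+O(a_r^2)
\]
to $\pi_{r*}TE$. In the other terms $\pi_{r*}$ commutes with $\xi_{K*}$, and $a_K$ depends on $a_r$ only when $\star\in K$. Hence $S_0T=TS_0$, and
\[
S_1T-TS_1=n+\deg_a\quad\text{on the kernel of }S_0.
\]
Suppose $E\neq0$. Replacing $E$ by the last nonzero class $S_0^kE$, we may assume $S_0E=0$. By induction, $TS_1^kE=-k(n+d-k+1)S_1^{k-1}E$. The coefficient is nonzero for $1\leq k\leq n+1$, and $S_1^{n+1}E=0$. So $E=0$, a contradiction.
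\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Put $y^p\coloneqq Y^p_g-Y'^{\,p}_g$, and subtract the identities of Lemma~\ref{lem:Y}(4) for $O$ and $O'$. Only the terms with $(g_1,g_2)=(g,0)$ or $(0,g)$ remain. In the latter terms the genus $0$ component carries $K=N^+\setminus I$, and $a_I=-a_K$. Moving them to the opposite side, we obtain
\begin{equation}\label{eq:y}
(1-a_q\psi_q)y^p+\sum_{q\in K\not\ni p}a_K\,\xi_{K*}y^p_{/K}
=(1-a_p\psi_p)y^q+\sum_{p\in K\not\ni q}a_K\,\xi_{K*}y^q_{/K}.
\end{equation}

We claim that $y^p=D$. Write the part of $y^p$ with $\deg_a=2g$ as $\sum_ka_p^kE^{(k)}$. Take the part of~\eqref{eq:y} of degree $2g+1$ in the variables other than $a_p$ and $a_q$. By Lemma~\ref{lem:Y}(1), its right-hand side does not depend on $a_p$. So for $k\geq1$
\begin{equation}\label{eq:Ek}
\sum_{q\in K\not\ni p}a_K\,\xi_{K*}E^{(k)}_{/K}\Big|_{a_p=a_q=0}=0.
\end{equation}
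Suppose that $E^{(k)}\neq0$. Let $E$ be its nonzero component with the least number $n$ of regular legs. Consider~\eqref{eq:Ek} with $n+1$ legs besides $p$, $q$ and $\star$. The terms with $|K|\geq4$ vanish by the choice of $n$. Multiplication by $\psi_q$ kills the terms with $|K|=2$. Forgetting $q$ then gives $TE=0$, which contradicts Lemma~\ref{lem:T}.

Thus the part of $y^p$ with $\deg_a=2g$ does not depend on $a_p$. By Lemma~\ref{lem:Y}(3) and descending induction on $e$, the part with $\deg_a=e$ has degree at most $2g-e$ in $a_p$. So $y^p$ has total degree at most $2g$, and $y^p=D$ by Lemma~\ref{lem:Y}(2).

Now~\eqref{eq:y} becomes $L_pD=L_qD$, since the sets $K\supset\{p,q\}$ contribute equally to $L_pD$ and $L_qD$. The equations $S_0D=S_1D=0$ are the lowest degree parts of~\eqref{eq:sd} for $Z$ and $Z'$. The last assertion follows from Lemma~\ref{lem:Y}(5).
\end{proof}

\subsection{Description of the linear solutions}
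For distinct $i,j\in N^+$ put
\[
\Delta_{ij}\coloneqq\sum_{K\ni i,j}\delta_K,\qquad\Delta_{ii}\coloneqq-\psi_i+\sum_{K\ni i}\delta_K.
\]
These classes are pulled back from $\oM_{g,\{i,j\}}$ and $\oM_{g,\{i\}}$, respectively. For $i,j\in N$ put
\[
\tau_{ij}\coloneqq\Delta_{ij}-\Delta_{i\star}-\Delta_{j\star}+\Delta_{\star\star},\qquad\theta\coloneqq-\frac12\sum_{i,j\in N}a_ia_j\tau_{ij}.
\]
On curves with rational tails $\theta^g/g!$ is the DR cycle~\cite{Hain}, although we shall not use this.

We say that a class on $\oM_{g,N^+}$ \emph{vanishes over the boundary} if its pull-back is zero under the gluing map of every boundary divisor other than the $\delta_K$. These are the divisors lying over the boundary of $\oM_{g,1}=\oM_{g,\{\star\}}$. The property is preserved by pull-back and push-forward under the maps that forget legs in $N$. By the projection formula, such a class annihilates every algebraic cycle supported on these divisors.

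\begin{proposition}\label{prop:sol}
Let $D$ be a linear solution of genus $g$, and put $\alpha\coloneqq\frac1{g!}(S_2^gD)_\emptyset\in\sR^g(\oM_{g,1})$. Then $\alpha$ vanishes over the boundary, and $D_N=\alpha\,\theta^g/g!$, where $\alpha$ is pulled back to $\oM_{g,N^+}$.
\end{proposition}

The proof is given in Sec.~\ref{sec:linear}.

\subsection{Classes that vanish over the boundary}
The next lemma agrees with the expectation of Faber and Pandharipande~\cite{FP} that such tautological classes are divisible by $\lambda_g\lambda_{g-1}$.

\begin{lemma}\label{lem:HR}
Let $g\geq2$. If $\alpha\in RH^{2g}(\oM_{g,1})$ vanishes over the boundary, then $\alpha=0$.
\end{lemma}

\begin{proof}
Let $\mathcal C_g^n$ be the $n$-th fiber power of the universal curve over $\cM_g$. Looijenga~\cite[Thm.~1.1]{Loo} proved the following in its Chow ring. A monomial in the relative canonical classes vanishes in degree greater than $g+n-2$. In degree $g+n-2$ it is a multiple of the class of the locus where the curve is hyperelliptic and all $n$ points are the same Weierstrass point.

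Push this forward to $\mathcal C^1_g=\cM_{g,1}$. We get that $R^g(\cM_{g,1})=0$, and that each element of $R^{g-1}(\cM_{g,1})$ is a multiple of $[\mathcal H]$. Here $\mathcal H$ is the locus of hyperelliptic curves with a marked Weierstrass point. In particular $\alpha$ is represented by a cycle supported on the boundary, so
\begin{equation}\label{eq:sq}
\alpha^2=0.
\end{equation}

The closure $\overline{\mathcal H}$ is the image of a map $\iota$ from $\oM_{0,2g+2}$ to the coarse space of $\oM_{g,1}$, and $\iota$ sends the boundary to the boundary. By~\cite{Keel}, $H_{2g}(\oM_{0,2g+2})$ is spanned by the closed strata of dimension $g$. They lie in the boundary, because $g<2g-1=\dim\oM_{0,2g+2}$. Hence $\iota^*\alpha=0$, and so $\alpha\cdot[\overline{\mathcal H}]=0$. The class $\kappa_1^{g-1}$ is a multiple of $[\overline{\mathcal H}]$ plus a cycle on the boundary. Therefore
\[
\kappa_1^{g-1}\alpha=0.
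\]

The class $\kappa_1$ is ample~\cite{Cor}, and $\dim\oM_{g,1}-2g+1=g-1$. So $\alpha$ is a real primitive class of type $(g,g)$. The Hodge--Riemann relations hold on $\oM_{g,1}$, since it has a finite cover by a smooth projective variety~\cite{BP}. They give $(-1)^g\int\kappa_1^{g-2}\alpha^2>0$ unless $\alpha=0$. We conclude by~\eqref{eq:sq}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
Compare $O$ with $O'=\bPsi^c$, for which $Z'=c^g\bA^1$. We prove $Z_g=Z'_g$ by induction on $g$. In genus $0$ this is axiom (2). For $g\geq1$, Propositions~\ref{prop:lin} and~\ref{prop:sol} reduce the induction step to $\alpha=0$. For $g\geq2$ this holds in cohomology by Lemma~\ref{lem:HR}.

For $g=1$ we have $\sR^1(\oM_{1,1})\cong\Q$. The classes $Z_{1,1}$ and $X_{1,1}$ have the same part of degree $2$. By axiom (1) and the choice of $c$,
\[
\int_{\oM_{1,1}}\alpha=\int_{\oM_{1,2}}\Coeff{a^2}(O_{1,2}-c\bPsi_{1,2})(a,0)=\int_{\oM_{1,1}}\Coeff{a}(O_{1,1}-c\bPsi_{1,1})(a)=0.
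\]
So $Z=c^g\bA^1$, which is LRT-$1_c$. The bijection now follows from Theorem~\ref{thm:one}. The same induction in the Chow ring proves Remark~\ref{rem:chow}. \qed

\section{Linear solutions via restriction to the boundary}\label{sec:linear}

Here we prove Proposition~\ref{prop:sol}. Let $D$ be a linear solution of genus $g\geq1$. Pull-backs to products of moduli spaces are taken in the Chow ring or in cohomology, according to the choice of $\sR$.

We use the following \emph{descent argument} several times. Let $C$ be a family of polynomial classes of codimension $2g$ on such products, and let one factor carry the set of legs $J$. Let $S^J$ be the operator $S_0$ for this factor: it takes the class with one more leg $q$ there, sets $a_q=0$, and forgets $q$. Suppose that
\begin{equation}\label{eq:descent}
a_J\,C=\Lambda\,S^JC,
\end{equation}
where $\Lambda$ is a linear operator commuting with $S^J$ and the linear form $a_J$ is nonzero. Then $a_J(S^J)^kC=\Lambda(S^J)^{k+1}C$ for all $k$. For $k>2g$ the class $(S^J)^kC$ has negative codimension and vanishes. By descending induction $C=0$. Note that $a_J\neq0$ whenever $\emptyset\neq J\neq N^+$.

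\subsection{Rational tails}

\begin{lemma}\label{lem:rt}
We have $\xi_I^*D=D_{/I}$ for all $I\subset N^+$ with $|I|\geq2$. Moreover, $L_\star D=L_qD$ for all $q\in N$.
\end{lemma}

\begin{proof}
For $N^+=I\sqcup J$ put $C_{I,J}\coloneqq\xi_I^*D-D_{/I}$. For $p\in I$ and $q\in J$ define
\begin{align*}
L_pC&\coloneqq-a_p\psi_pC_{I,J}+\sum_{p\in K\subsetneq I}a_K\,\xi_{K*}(1\otimes C_{I/K,J}),\\
L_qC&\coloneqq-a_q\psi_qC_{I,J}+\sum_{q\in K\subset J}a_K\,\xi_{K*}(1\otimes C_{I,J/K}).
\end{align*}
The first operator acts on the factor of genus $0$, and the second on the factor of genus $g$. We claim that
\begin{equation}\label{eq:restr}
\xi_I^*L_pD=L_pC+1\otimes L_\bullet D,\qquad\xi_I^*L_qD=L_qC+1\otimes L_qD.
\end{equation}
Indeed, $\delta_K$ meets $\delta_I$ only if $K$ and $I$ are nested or disjoint. The intersection is transversal unless $K=I$, when the excess class is $-\psi_\bullet-\psi_{\bullet'}$. This gives the second formula. It gives the first one with the additional term $D_{/I}$ times
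\[
-a_p\psi_p-a_I\psi_{\bullet'}+\sum_{p\in K\subsetneq I}a_K\delta_K.
\]
This divisor class on $\oM_{0,I\cup\bullet'}$ is zero, by the standard relations
\begin{equation}\label{eq:g0}
\psi_{\bullet'}=\sum_{\{p,j\}\subset K\subsetneq I}\delta_K\quad(j\in I\setminus p),\qquad\psi_p+\psi_{\bullet'}=\sum_{p\in K\subsetneq I}\delta_K.
\end{equation}
This proves~\eqref{eq:restr}. Also, if we add to $J$ a leg $q$ with $a_q=0$, then by~\eqref{eq:tail}
\begin{equation}\label{eq:aJ}
\pi_{q*}L_qC=a_J\,C_{I,J}.
\end{equation}

\emph{Case 1: $\star\notin I$.} Then $\bullet$ is a regular leg, so $L_\bullet D=L_qD$ for regular $q$. Hence~\eqref{eq:restr} gives $L_qC=L_pC$. By~\eqref{eq:aJ} we get~\eqref{eq:descent} with $\Lambda=L_p$. So $C_{I,J}=0$.

\emph{Case 2: $I=\{p,\star\}$ and $J\neq\emptyset$.} Now $\bullet$ plays the role of $\star$, and $L_pC=0$. Hence~\eqref{eq:restr} gives
\begin{equation}\label{eq:case2}
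L_qC=L_\star D-L_qD.
\end{equation}
The right-hand side is the same for all $q\in J$, so $L_qC=L_rC$ for $q,r\in J$. By Case 1 we have $\xi_K^*C_{I,J}=1\otimes C_{I,J/K}$ for $K\subset J$. So $L_rC$ is $C$ multiplied by the class
\[
\Lambda=-a_r\psi_r+\sum_{r\in K\subset J}a_K\delta_K.
\]
This class is compatible with pull-back under forgetting a leg $q\neq r$ with $a_q=0$. So multiplication by it commutes with $S^J$. By~\eqref{eq:aJ} we get~\eqref{eq:descent}, and $C_{I,J}=0$. Now~\eqref{eq:case2} gives $L_\star D=L_qD$.

\emph{Case 3: $\star\in I$ and $J\neq\emptyset$.} Since $L_\star D=L_qD$, the argument of Case 1 applies.

\emph{Case 4: $J=\emptyset$.} Write $C_N\coloneqq C_{N^+,\emptyset}=\xi_{N^+}^*D$. Let $|N|\geq2$ and $i\in N$. By~\eqref{eq:g0} and Case 3,
\[
\psi_{\bullet'}C_N=\sum_{\{i,\star\}\subset K\subsetneq N^+}\xi_{K*}(1\otimes C_{N\setminus K}).
\]
The right-hand side does not depend on $a_i$. As $i$ is arbitrary, the left-hand side does not depend on any variable. It is homogeneous of degree $2g>0$, so both sides vanish. Forgetting $i$ on the right-hand side gives $C_{N\setminus i}=0$ by~\eqref{eq:tail}.
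\end{proof}

By Lemma~\ref{lem:rt}, $L_pD=\ell_pD$ for all $p\in N^+$, where
\[
\ell_p\coloneqq-a_p\psi_p+\sum_{K\ni p}a_K\delta_K=\sum_{j\in N^+}a_j\Delta_{jp}.
\]
Therefore
\begin{equation}\label{eq:ell}
\ell_pD=\ell_qD\qquad\text{for all }p,q\in N^+.
\end{equation}

\subsection{The other boundary strata}
We need a relative form of the nilpotence theorem of Voevodsky and Voisin~\cite{Voe,Voi} for divisors on curves.

\begin{lemma}\label{lem:nil}
Let $f\colon\mathcal C\to B$ be a smooth projective family of curves of genus $h$ with a section $x$. Assume that $B$ has a finite \'etale cover by a smooth quasi-projective variety. Let $z$ be a divisor of relative degree $0$, and let $z_i$ be its pull-backs to the fiber power $\mathcal C^M$. Then $z_1\cdots z_M=0$ in the rational Chow ring for $M>2h+\dim B$.
\end{lemma}

\begin{proof}
We may pass to the cover. Let $\mathcal J\to B$ be the Jacobian, and let $\mathcal P$ be the Poincar\'e bundle on $\mathcal J\times_B\mathcal C$, trivialized along $x$. On the abelian scheme $\mathcal J\times_B\mathcal C^M\to\mathcal C^M$ we have $[k]^*c_1(\mathcal P_i)=k\,c_1(\mathcal P_i)$. By~\cite{DM}, its Chow ring is the direct sum of subspaces on which $[k]^*$ acts by $k^j$, with $0\leq j\leq2h$. So a product of $2h+1$ classes $c_1(\mathcal P_i)$ is zero.

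Pull this back along the section defined by $z$. We get that a product of $2h+1$ classes $(z-f^*x^*z)_i$ is zero. It remains to use $(x^*z)^{\dim B+1}=0$.
\end{proof}

\begin{lemma}\label{lem:bdry}
The classes $D_N$ vanish over the boundary.
\end{lemma}

\begin{proof}
Call a stable graph of type $(g,N^+)$ \emph{tail-free} if each vertex of genus $0$ has at least two half-edges that are not legs. A stable graph of type $(g,\{\star\})$ is tail-free, and it remains so when legs are added to its vertices. We prove that $E_\Gamma\coloneqq\gl_\Gamma^*D$ vanishes for every tail-free graph $\Gamma$ with at least one edge.

No edge of such a graph cuts off a tree of genus $0$. Hence $\gl_\Gamma^*\delta_K$ is the divisor $\delta_K$ of a vertex if this vertex carries all of $K$, and it is zero if there is no such vertex.

\emph{Case 1: the legs are not all on one vertex.} Let one vertex carry the set of legs $J$, with $\emptyset\neq J\neq N^+$, and choose $p\notin J$. Add to this vertex a leg $q$ with $a_q=0$, restrict~\eqref{eq:ell}, and forget $q$. By Lemma~\ref{lem:rt} and~\eqref{eq:tail} we get $a_JE_\Gamma=\ell_p\,S^JE_\Gamma$. The class $\ell_p$ comes from another factor, so it commutes with $S^J$. The descent argument gives $E_\Gamma=0$.

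\emph{Case 2: all legs are on one vertex $v$.} Let $H\neq\emptyset$ be the set of the other half-edges at $v$, and fix $s\in H$. The space $\oM_v\coloneqq\oM_{g(v),H\cup\star}$ is in the stable range. We use induction on its dimension, for all $N$ at once.

For a new leg $q$ at $v$, let $z_q$ be the pull-back of $\delta_{q\star}-\delta_{qs}$ from the universal curve over $\oM_v$. The pull-back of $\delta_{q\star}$ is $\Delta_{q\star}$. The pull-back of $\delta_{qs}$ is a sum of divisors on which $q$ lies on a rational bridge inserted at $s$, while $\star$ stays on $v$. Their graphs are tail-free, so $D$ vanishes on them by Case 1. Write $E$ for the restriction of $D$ to $\Gamma$ with new legs at $v$, their variables being set to $0$. Lemma~\ref{lem:rt} and~\eqref{eq:tail} give $\pi_{q*}(z_qE)=E_\Gamma$. By the projection formula,
\begin{equation}\label{eq:iterate}
E_\Gamma=\pi_{q_1*}\cdots\pi_{q_M*}(z_{q_1}\cdots z_{q_M}E)\qquad\text{for all }M.
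\end{equation}
For large $M$, the product $z_{q_1}\cdots z_{q_M}$ vanishes over the interior of $\oM_v$ by Lemma~\ref{lem:nil}. So it is represented by a cycle supported on the divisors that lie over the boundary of $\oM_v$. The graphs of these divisors are tail-free. In each of them, either the legs are not all on one vertex, or they are on a vertex $v'$ with $\dim\oM_{v'}<\dim\oM_v$. By Case 1 and induction, $E$ vanishes on all these divisors. (If $\dim\oM_v=0$, there are none.) Hence~\eqref{eq:iterate} gives $E_\Gamma=0$.
\end{proof}

\begin{lemma}\label{lem:pull}
We have $D_{N\cup p}|_{a_p=0}=\pi_p^*D_N$.
\end{lemma}

\begin{proof}
Put $E'_N\coloneqq D_{N\cup p}|_{a_p=0}$ and $E''_N\coloneqq\pi_p^*D_N$. Add a leg $q$ with $a_q=0$, and put $z_q\coloneqq\Delta_{q\star}-\Delta_{qp}$.

By Lemma~\ref{lem:rt}, the restrictions of $E'_{N\cup q}$ and $E''_{N\cup q}$ to any $\delta_K$ have the form $1\otimes\beta$. On $\delta_{q\star}$ they are $E'_N$ and $E''_N$. On $\delta_{qp}$ both are $E'_N$. By~\eqref{eq:tail}, the difference $E\coloneqq E''-E'$ satisfies $\pi_{q*}(z_qE_{N\cup q})=E_N$.

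Iterate this as in~\eqref{eq:iterate}. Apply Lemma~\ref{lem:nil}, taking for $B$ the universal curve over $\cM_{g,1}$, with the two sections $\star$ and $p$. For large $M$ the product $z_{q_1}\cdots z_{q_M}$ is then supported over the boundary of $\oM_{g,1}$. By Lemma~\ref{lem:bdry}, $E$ vanishes over the boundary. So $E=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sol}}
The computation below is modeled on the $\mathfrak{sl}_2$-action on the Chow ring of a Jacobian, cf.~\cite{Pol}. The family $E=D$ satisfies
\[
\pi_{q*}E=O(a_q^2),\qquad\pi_{q*}(\Delta_{q\star}E)=E,\qquad\pi_{q*}(\Delta_{qp}E)=E|_{a_p\to a_p+a_q}\quad(p\in N).
\]
The first identity holds by definition. The other two follow from Lemma~\ref{lem:rt} and~\eqref{eq:tail}. By the projection formula, all three hold for every $E=S_2^kD$. They imply
\[
\pi_{q*}(\tau_{qp}E)=a_q\,\partial_{a_p}E+O(a_q^2).
\]

Put $\theta_p\coloneqq\partial_{a_p}\theta=-\sum_{j\in N}a_j\tau_{jp}$. Adding a leg $q$ changes $\theta_p$ by $-a_q\tau_{qp}$. Hence
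\[
S_2(\theta_pE)=\theta_p\,S_2E-\partial_{a_p}E.
\]
We have $\theta_p=\ell_\star-\ell_p$, so $\theta_pD=0$ by~\eqref{eq:ell}. Applying $S_2$ repeatedly, we get
\[
\theta_p\,S_2^kD=k\,\partial_{a_p}S_2^{k-1}D.
\]
Multiply by $a_p$ and sum over $p\in N$. Since $S_2^{k-1}D$ is homogeneous of degree $2(g-k+1)$, this gives $\theta\,S_2^kD=k(g-k+1)\,S_2^{k-1}D$. Therefore
\[
D=\frac{\theta^g}{(g!)^2}\,S_2^gD.
\]

The classes $(S_2^gD)_N$ do not depend on the variables. By Lemma~\ref{lem:pull} and the identity $\pi_{q*}\pi_p^*=\pi_p^*\pi_{q*}$, they are the pull-backs of $(S_2^gD)_\emptyset=g!\,\alpha$. Finally, $\alpha$ vanishes over the boundary by Lemma~\ref{lem:bdry}. This completes the proofs of Proposition~\ref{prop:sol} and Theorem~\ref{thm:two}. \qed

\section{Examples}\label{sec:examples}

\subsection{The three known observables}
The families $\bPsi$, $\bA$ and $\bPi$ are of type $1$~\cite[Thms.~3--5]{BLS}, so they have $c=1$. By Theorem~\ref{thm:one}, $\bA$ is also of type $2$. This supplies the entry left blank in the table of~\cite[Sec.~1]{BLS}. For $\bPsi$ we have $G=0$. For $\bA$, the relation LRT-$0_1$ for $\bPsi$ gives $G_{g,n}=-({}^{\bPsi}\!B^0_{g,n})_{\deg_a=2g-2}$.

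For $\bPi$, the family $G$ is the part of weight $-2$ of $(\bPi-\bPsi)\circ W^{-1}$, where $W$ is the substitution attached to $\bPsi$. Theorem~\ref{thm:three}(4) then gives a direct normal Miura transformation from the Dubrovin--Zhang hierarchy to the $\bPi$-hierarchy. Such a transformation was not available in~\cite[Rem.~3.14]{BLS}.

\subsection{New observables}
For arbitrary constants $\gamma_{g,n}\in\Q$, the classes $G_{g,n}=\gamma_{g,n}(\suma\lambda_1)^{2g-2}$ define an element of $\mathcal G(\sR)$, because $\lambda_1$ is a pull-back under $\pi$. Since $\lambda_1^{2g-2}\neq0$, this gives infinitely many independent parameters in every genus $g\geq1$.

The simplest case is $c=1$ with a single nonzero constant $\gamma_{1,1}=\gamma$. Let $\delta_{\mathrm{ell}}$ be the push-forward of $1$ under the gluing map $\oM_{1,1}\times\oM_{g-1,n+1}\to\oM_{g,n}$. Then~\eqref{eq:OcG} becomes
\[
O_{1,1}=1+\gamma+a_1\psi_1,\qquad O_{g,n}=\frac{1+\gamma\,\suma\,\delta_{\mathrm{ell}}}{\prod_{i=1}^n(1-a_i\psi_i)}\quad\text{for }(g,n)\neq(1,1).
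\]
For every $\gamma$ this is an integrable observable of both types.

\begin{thebibliography}{BDGR18}

\bibitem[BCMS26]{BCMS} X.~Blot, G.~Carlet, D.~Makris, S.~Shadrin, \emph{Triple Hodge integrals and constant Poisson brackets for rank-one Dubrovin--Zhang hierarchies}, arXiv:2608.00462.

\bibitem[BLS24]{BLS-DRDZ} X.~Blot, D.~Lewa\'nski, S.~Shadrin, \emph{On the strong DR/DZ equivalence conjecture}, arXiv:2405.12334.

\bibitem[BLS26]{BLS} X.~Blot, D.~Lewa\'nski, S.~Shadrin, \emph{Beyond descendants: integrable observables for cohomological field theories}, arXiv:2605.22236.

\bibitem[BSS25]{BSS} X.~Blot, A.~Sauvaget, S.~Shadrin, \emph{The master relation for polynomiality and equivalences of integrable systems}, Bull. Lond. Math. Soc. \textbf{57} (2025), 599--604.

\bibitem[BP00]{BP} M.~Boggi, M.~Pikaart, \emph{Galois covers of moduli of curves}, Compositio Math. \textbf{120} (2000), 171--191.

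\bibitem[Bur15]{Bur} A.~Buryak, \emph{Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. \textbf{336} (2015), 1085--1107.

\bibitem[BDGR18]{BDGR} A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, P.~Rossi, \emph{Tau-structure for the double ramification hierarchies}, Comm. Math. Phys. \textbf{363} (2018), 191--260.

\bibitem[BGR19]{BGR} A.~Buryak, J.~Gu\'er\'e, P.~Rossi, \emph{DR/DZ equivalence conjecture and tautological relations}, Geom. Topol. \textbf{23} (2019), 3537--3600.

\bibitem[BR25]{BR} A.~Buryak, P.~Rossi, \emph{Deformations of the Riemann hierarchy and the geometry of $\oM_{g,n}$}, arXiv:2504.02079.

\bibitem[BS24]{BS} A.~Buryak, S.~Shadrin, \emph{Tautological relations and integrable systems}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Art.~12.

\bibitem[BSSZ15]{BSSZ} A.~Buryak, S.~Shadrin, L.~Spitz, D.~Zvonkine, \emph{Integrals of $\psi$-classes over double ramification cycles}, Amer. J. Math. \textbf{137} (2015), 699--737.

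\bibitem[CL22]{CL} S.~Canning, H.~Larson, \emph{On the Chow and cohomology rings of moduli spaces of stable curves}, arXiv:2208.02357.

\bibitem[Cor93]{Cor} M.~Cornalba, \emph{On the projectivity of the moduli spaces of curves}, J. Reine Angew. Math. \textbf{443} (1993), 11--20.

\bibitem[DM91]{DM} C.~Deninger, J.~Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991), 201--219.

\bibitem[DLYZ16]{DLYZ} B.~Dubrovin, S.-Q.~Liu, D.~Yang, Y.~Zhang, \emph{Hodge integrals and tau-symmetric integrable hierarchies of Hamiltonian evolutionary PDEs}, Adv. Math. \textbf{293} (2016), 382--435.

\bibitem[DZ01]{DZ} B.~Dubrovin, Y.~Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

\bibitem[FP05]{FP} C.~Faber, R.~Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. \textbf{7} (2005), 13--49.

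\bibitem[Hai13]{Hain} R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, in: Handbook of Moduli, Vol.~I, International Press, 2013, 527--578.

\bibitem[HI26]{HI} F.~Hern\'andez Iglesias, \emph{A proof of the Hodge universality conjecture at nonzero dispersion}, arXiv:2609.11469.

\bibitem[Kee92]{Keel} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem[LZ06]{LZ} S.-Q.~Liu, Y.~Zhang, \emph{On quasi-triviality and integrability of a class of scalar evolutionary PDEs}, J. Geom. Phys. \textbf{57} (2006), 101--119.

\bibitem[LW26]{LW} X.~Liu, C.~Wang, \emph{On a tautological relation conjectured by Buryak and Shadrin}, Sci. China Math. \textbf{69} (2026), 285--308.

\bibitem[Loo95]{Loo} E.~Looijenga, \emph{On the tautological ring of $\cM_g$}, Invent. Math. \textbf{121} (1995), 411--419.

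\bibitem[Pol07]{Pol} A.~Polishchuk, \emph{Lie symmetries of the Chow group of a Jacobian and the tautological subring}, J. Algebraic Geom. \textbf{16} (2007), 459--476.

\bibitem[Voe95]{Voe} V.~Voevodsky, \emph{A nilpotence theorem for cycles algebraically equivalent to zero}, Int. Math. Res. Not. (1995), no.~4, 187--198.

\bibitem[Voi96]{Voi} C.~Voisin, \emph{Remarks on zero-cycles of self-products of varieties}, in: Moduli of Vector Bundles, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker, 1996, 265--285.

\end{thebibliography}

\end{document}
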